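\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[The sharp Erd\H os--Mordell inequality for simplices]
{The sharp Erd\H os--Mordell inequality for tetrahedra and for
simplices in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sum of the distances from an interior point of a
tetrahedron to its vertices exceeds $2\sqrt2$ times the sum of its
distances to the faces. This sharp inequality, which goes back to
D.~K.~Kazarinoff, was published in 1957 under a restriction on the
circumcenter. We also determine the optimal constant for
$n$-dimensional simplices for all but finitely many $n$. It is at
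least $2\sqrt2(\sqrt{n+1}-1)$ for every $n\geq8$, with equality when
$n+1$ is a perfect square, and it is given by an explicit formula
for all large $n$. The extremal configurations are collapsed
simplices. The lower bounds come from the inner products between
vertices and polar vertices, which are preserved during the collapse.
\end{abstract}
\maketitle

\section{Introduction and main result}

Let $\Delta\subset\mathbb R^n$ be a nondegenerate simplex with
$N=n+1$ vertices, and fix an interior point of $\Delta$. Denote by
$R_i$ the distance from this point to the $i$th vertex, and by $r_i$
its distance to the hyperplane of the opposite facet. The
\emph{Erd\H os--Mordell constant} $K_n$ is the largest number such that
\[
R_1+\cdots+R_N\geq K_n(r_1+\cdots+r_N)
\]
for all simplices and all interior points.

In 1935, Erd\H os \cite{Erdos} proposed the inequality for triangles
with the constant $2$, and proofs by Mordell and Barrow appeared in
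1937 \cite{MB}. Thus $K_2=2$, and the center of an equilateral
triangle gives equality. The planar theorem now has many proofs and
extensions; see, for instance, \cite{DKK,DG,Pambuccian}.

The center of a regular $n$-simplex gives the ratio $n$, which
suggests that $K_3=3$. D.~K.~Kazarinoff discovered that this is
false: there are degenerating tetrahedra for which the ratio tends to
$2\sqrt2$. In 1957, N.~D.~Kazarinoff \cite{NDK} published a proof of
\begin{equation}\label{eq:kaz}
R_1+R_2+R_3+R_4>2\sqrt2\,(r_1+r_2+r_3+r_4)
\end{equation}
for tetrahedra that contain their circumcenter. D.~K.~Kazarinoff is
reported to have had a proof for arbitrary tetrahedra, which he did
not disclose; see \cite{NDK,NDKbook}. To our knowledge, no such proof
has been published, and $K_n$ has not been determined for any
$n\geq3$. Other inequalities between the numbers $R_i$ and $r_i$ in a
simplex can be found in \cite{Gerber,MPV}.

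Recently, Nour \cite{Nour} disproved the strong union of uniform
closed balls conjecture, whose constant had also been suggested by
the regular simplex. He flattens a simplex by a self-adjoint map and
applies the inverse map to the facet normals. The inner products
between the two families of vectors are unchanged, so the facets
remain under control while the simplex degenerates.

In this paper we apply that idea to the Erd\H os--Mordell problem. We
prove \eqref{eq:kaz} for every tetrahedron, and we find $K_n$ in all
but finitely many dimensions. For $1<h\leq N$, put
\[
M_n(h)=\left[(h-1)^{2/3}+\Bigl(\frac{n+1}{h}-1\Bigr)^{2/3}\right]^{3/2},
\qquad
M_n=\min_{h\in\{2,\ldots,n+1\}}M_n(h).
\]

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item[(a)] Inequality \eqref{eq:kaz} holds for every interior point
of every tetrahedron, and $K_3=2\sqrt2$.
\item[(b)] For every $n\geq8$,
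\[
2\sqrt2\bigl(\sqrt{n+1}-1\bigr)\leq K_n\leq M_n .
\]
If $n+1$ is a perfect square, both inequalities are equalities.
\item[(c)] There exists $n_0$ such that $K_n=M_n$ for every
$n\geq n_0$.
\end{enumerate}
\end{theorem}

In particular, $K_n=2\sqrt2(\sqrt{n+1}-1)+O(n^{-1/2})$, so the
regular simplex does not even give the correct order of growth. The
proof of (c) uses compactness and does not provide a value of $n_0$.

The deformation from \cite{Nour} plays two roles. First, it produces
the extremal configurations, in which $N-h$ vertices merge into the
apex of a pyramid over a regular simplex with $h$ vertices. Second,
it shows where to look for a lower bound. The inner products that it
preserves depend only on the barycentric coordinates of the point,
and an estimate based on them applies to all the deformed simplices
at once. The diagonal ones are used in \cite[Lemma~2.1]{Nour} to
prove Euler's inequality between the circumradius and the inradius.
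We combine all of them by means of a Householder reflection. The
resulting sum is then estimated term by term, as in the familiar
tangent line method.

We always place the interior point at the origin and write
$\cR=R_1+\cdots+R_N$. The problem is invariant under dilations, and
we choose the scale separately in each proof.

Section~\ref{simplex} constructs the collapsed simplices and proves
the reflection inequality. Section~\ref{three} treats tetrahedra.
Section~\ref{higher} proves part (b), and Section~\ref{exact} proves
part (c).

\section{Collapsed simplices and the reflection inequality}
\label{simplex}

Let $v_1,\ldots,v_N$ be the vertices of $\Delta$, and let $\nu_j$ be
the outward unit normal of the facet opposite $v_j$. Let
$\lambda_1,\ldots,\lambda_N>0$ be the barycentric coordinates of the
origin, so that $\sum\lambda_i=1$ and $\sum\lambda_iv_i=0$. Pairing
the last relation with $\nu_j$ gives the second of the identities
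\begin{equation}\label{eq:table}
\langle v_i,\nu_j\rangle=r_j\quad(i\neq j),
\qquad
\langle v_j,\nu_j\rangle=r_j-\frac{r_j}{\lambda_j}.
\end{equation}
The vectors $y_j=\nu_j/r_j$ are the vertices of the polar simplex,
and $\langle v_i,y_j\rangle=1-\delta_{ij}/\lambda_j$. If $A$ is
self-adjoint and invertible, then $Av_i$ and $A^{-1}y_j$ have the same
inner products. The distances associated with $A\Delta$ are therefore
$\|Av_i\|$ and $\|A^{-1}y_j\|^{-1}$.

For $1<h<N$, we use the notation
\begin{equation}\label{eq:parameters}
m=h-1,\qquad \ell=\frac Nh-1,\qquad \rho=(\ell/m)^{1/3},
\end{equation}
in which $M_n(h)=m(1+\rho^2)^{3/2}$.

\begin{lemma}\label{lem:upper}
For every $n\geq2$, one has $K_n\leq M_n$. Moreover, there is a
constant $C_0$ such that, for all large $n$,
\begin{equation}\label{eq:gap}
M_n^2\leq8\bigl(\sqrt N-1\bigr)^2\Bigl(1+\frac{C_0}{N}\Bigr).
\end{equation}
\end{lemma}

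\begin{proof}
The regular simplex gives $K_n\leq n=M_n(N)$. Let $2\leq h\leq n$, and
take an orthogonal decomposition
$\mathbb R^n=U\oplus\mathbb Re\oplus W$ with $\dim U=m$ and $\|e\|=1$.
Choose $u_1,\ldots,u_h\in U$ with $\|u_i\|=m$ and
$\langle u_i,u_j\rangle=-m$ for $i\neq j$, and choose affinely
independent points $w_{h+1},\ldots,w_N\in W$. The points $u_i$ and
$e+w_i$ are the vertices of a nondegenerate simplex. For $j\leq h$,
the vector $y_j=e-u_j/m$ has inner product $1$ with every vertex other
than $u_j$.

Apply the map $A$ that multiplies $U$ by $\rho$, fixes $e$, and
multiplies $W$ by $\varepsilon>0$. The origin is the centroid of the
face spanned by $Au_1,\ldots,Au_h$. Its distances to the facet
hyperplanes are
\[
r_j=\|A^{-1}y_j\|^{-1}=(1+\rho^{-2})^{-1/2}\quad(j\leq h),
\qquad r_j=0\quad(j>h).
\]
Since the origin is a limit of interior points, $K_n\leq\cR/\sum r_j$.
As $\varepsilon\downarrow0$, we have $\cR\to h(m\rho+\ell)$, whence
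\[
K_n\leq(m\rho+\ell)(1+\rho^{-2})^{1/2}=m(1+\rho^2)^{3/2}=M_n(h).
\]

For the second assertion, put $k=\sqrt N$ and $f(s)=M_n(ke^s)^{2/3}$.
Then
\[
f(s)=(ke^s-1)^{2/3}+(ke^{-s}-1)^{2/3}.
\]
This function is even, and $f''=O(k^{2/3})$ on $[-1/2,1/2]$. The
integer $h=\lceil k\rceil$ corresponds to $s=O(1/k)$, and for this
value $f(s)=f(0)(1+O(1/N))$. Cubing gives \eqref{eq:gap}.
\end{proof}

\begin{example}\label{ex:tetrahedron}
For $n=3$ and $h=2$, we may take the vertices $(\pm1,0,0)$ and
$(0,1,\pm\varepsilon)$. At the origin,
\[
\frac{\cR}{\sum r_j}=\frac{2+2\sqrt{1+\varepsilon^2}}{\sqrt2}
\longrightarrow2\sqrt2 .
\]
This recovers Kazarinoff's bound $K_3\leq2\sqrt2$.
\end{example}

All our lower bounds rest on the following consequence of
\eqref{eq:table}.

\begin{lemma}\label{lem:reflection}
Let $k>0$, and let $0<T_j\leq k$ satisfy $\sum_jT_j=2k$. Put
\[
L_j=k\lambda_j,\qquad x_j=\sqrt{T_j/R_j},\qquad a=\sum_jx_j,
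\]
and
\begin{equation}\label{eq:D}
D_j=\frac ak\,T_jL_j+x_j(k-T_j-L_j)
=\frac{a-x_j}{k}\,T_jL_j+\frac{x_j}{k}(k-T_j)(k-L_j).
\end{equation}
Then $D_j>0$ and
\begin{equation}\label{eq:reflection}
\Bigl(\sum_jr_j\Bigr)^2\leq\cR\sum_j\frac{T_jL_j^2}{D_j^2}.
\end{equation}
\end{lemma}

\begin{proof}
Positivity follows from the second expression in \eqref{eq:D}. Let
$z=k^{-1}\sum_ix_iv_i$. Expanding the squares, we find
\[
\sum_j\frac{\|T_jz-x_jv_j\|^2}{T_j}
=2k\|z\|^2-2k\|z\|^2+\sum_j\frac{x_j^2R_j^2}{T_j}=\cR .
\]
By \eqref{eq:table},
\[
\langle T_jz-x_jv_j,\nu_j\rangle
=\frac{T_j}{k}\Bigl(ar_j-\frac{x_jr_j}{\lambda_j}\Bigr)
-x_j\Bigl(r_j-\frac{r_j}{\lambda_j}\Bigr)
=\frac{r_jD_j}{L_j}.
\]
Since $\|\nu_j\|=1$, it follows that
$\sum_jr_j^2D_j^2/(T_jL_j^2)\leq\cR$. The Cauchy--Schwarz inequality
now gives \eqref{eq:reflection}.
\end{proof}

A dilation multiplies all the $x_j$ by one factor and does not change
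the $L_j$. We may therefore prescribe $a$. We shall also use the
function
\[
\varphi(x)=\frac1{x^2}+2x-3=\frac{(x-1)^2(2x+1)}{x^2}\geq0,
\qquad x>0.
\]

\section{The inequality for tetrahedra}\label{three}

Let $n=3$. We first consider points that are not too close to a vertex.

\begin{lemma}\label{lem:central}
If $\lambda_j\leq1/2$ for every $j$, then \eqref{eq:kaz} holds.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reflection} with $k=2$, $T_j=1$, and $a=4$. Then
$R_j=x_j^{-2}$ and $D_j=2L_j+x_j(1-L_j)$. We claim that, for
$0<L\leq1$ and $x>0$, the number $D=2L+x(1-L)$ satisfies
\begin{equation}\label{eq:tangent3}
\frac{8L^2}{D^2}\leq2L+\varphi(x),
\end{equation}
with strict inequality if $L<1$.

If $x\geq1$, then $D\geq1+L\geq2\sqrt L$, and the last inequality is
strict for $L<1$. This proves the claim in that case. If $x<1$, then
$D=x+L(2-x)\geq2\sqrt{Lx(2-x)}$, so
\[
\frac{8L^2}{D^2}\leq\frac{2L}{x(2-x)}
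=2L+\frac{2L(1-x)^2}{x(2-x)}
\leq2L+\frac{2(1-x)^2}{x}<2L+\varphi(x).
\]

Since $\sum L_j=2$, some $L_j$ is less than $1$. Summing
\eqref{eq:tangent3} gives
\[
8\sum_j\frac{L_j^2}{D_j^2}<4+\cR+8-12=\cR .
\]
By \eqref{eq:reflection}, $8(\sum r_j)^2<\cR^2$.
\end{proof}

The next lemma will allow us to move a face toward the opposite vertex.

\begin{lemma}\label{lem:slide}
Suppose that $\lambda_1=1/2$, and put $u_i=v_i/R_i$. Then
\[
\sum_{i=2}^4\langle u_i,v_i-v_1\rangle\geq4\sqrt2\,r_1 .
\]
\end{lemma}

\begin{proof}
The point $-v_1=2\sum_{i=2}^4\lambda_iv_i$ is a convex combination of
$v_2,v_3,v_4$. By linearity and symmetry, it suffices to prove the
inequality with $-v_1$ replaced by $v_2$. Its left-hand side then
equals
\[
\sum_{i=3}^4\bigl(R_i+R_2+\langle u_i,v_2\rangle\bigr).
\]
For $i=3,4$, the vector $2\langle u_i,\nu_1\rangle\nu_1-u_i$ has norm
one. Pairing it with $v_2$ and using \eqref{eq:table}, we obtain
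$R_2\geq2r_1^2/R_i-\langle u_i,v_2\rangle$. Each of the two summands
is thus at least $R_i+2r_1^2/R_i\geq2\sqrt2\,r_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
By Lemma~\ref{lem:central}, we may assume that $\lambda_1>1/2$. Let
$\Delta'$ be the image of $\Delta$ under the homothety with center
$v_1$ and ratio $\mu=2(1-\lambda_1)<1$, and mark the quantities
associated with $\Delta'$ by primes. The origin has barycentric
coordinates $\lambda_1'=1/2$ and $\lambda_i'=\lambda_i/\mu$, $i\geq2$.
It is therefore interior to $\Delta'$, and Lemma~\ref{lem:central}
gives $\cR'>2\sqrt2\sum r_j'$.

We have $R_1'=R_1$ and $r_j'=r_j$ for $j\geq2$. Put
$\gamma=\mu^{-1}-1>0$. The altitude of $\Delta'$ from $v_1$ has length
$2r_1'$, so
\[
r_1=r_1'+2\gamma r_1',
\qquad
v_i=v_i'+\gamma(v_i'-v_1)\quad(i\geq2).
\]
With $u_i'=v_i'/R_i'$, it follows that
\[
R_i\geq\langle u_i',v_i\rangle
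=R_i'+\gamma\langle u_i',v_i'-v_1\rangle .
\]
Summing and applying Lemma~\ref{lem:slide} to $\Delta'$, we get
\[
\cR\geq\cR'+4\sqrt2\,\gamma r_1'
=\cR'+2\sqrt2\,(r_1-r_1')>2\sqrt2\sum_jr_j .
\]
This proves \eqref{eq:kaz}, and Example~\ref{ex:tetrahedron} shows
that the constant is optimal.
\end{proof}

\section{A lower bound in higher dimensions}\label{higher}

In this section, the weights $T_j$ depend on the barycentric
coordinates. Let $n\geq3$, and put
\[
k=\sqrt N,\qquad m=k-1,\qquad q=\frac1m,\qquad p=1-q .
\]
Then $0<q\leq1$ and $qk=1+q$. For $0<L\leq k$ and $x>0$, define
\begin{align*}
T&=q+pL, & E&=1+q-qT-qL,\\
B&=(1+q)TL+xE, & G&=\frac{T}{x^2}+q(2x-3)+(1+q)L .
\end{align*}
We record three elementary facts. First,
\begin{equation}\label{eq:G}
G=q\varphi(x)+L\Bigl(1+q+\frac p{x^2}\Bigr).
\end{equation}
Second, $(1-T)(1-L)=p(1-L)^2\geq0$ gives $E\geq1-qTL$, and hence
\begin{equation}\label{eq:B}
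B\geq x+(1+q-qx)TL .
\end{equation}
Third, $E=1+pq-q(1+p)L$ and $(1+p)(1+q)=2+pq$, so
\begin{equation}\label{eq:E}
E\geq0\ \Longrightarrow\ qL\leq1,
\qquad
E<0\ \Longrightarrow\ \frac Lk>\frac{1+pq}{2+pq}\geq\frac12 .
\end{equation}

\begin{lemma}\label{lem:light}
If $E\geq0$, then $8TL^2/B^2\leq G$.
\end{lemma}

\begin{proof}
Put $\eta=x-1$ and $c=p+q^2=1-pq$. By \eqref{eq:G} and \eqref{eq:E},
\[
\frac GL\geq\Gamma(x):=1+q+\frac p{x^2}+q^2\varphi(x)
=2(1-p\eta)+c\,\varphi(x),
\]
where we used $x^{-2}=1-2\eta+\varphi(x)$. It suffices to show that
$B^2\Gamma\geq8TL$.

Both $B$ and $\Gamma$ are positive, and $B$ is nondecreasing in $x$.
Moreover, $\Gamma'(x)=2q^2-2c/x^3\geq0$ for $x\geq q^{-2/3}$. We may
therefore assume that $x\leq q^{-2/3}$. Then $1-q\eta>0$, and
\eqref{eq:B} yields $B^2\geq4x(1-q\eta)TL$. It remains to prove that
$x(1-q\eta)\Gamma\geq2$.

Since $x(1-q\eta)(1-p\eta)=1-\eta^2+pqx\eta^2$, we have
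\[
x(1-q\eta)\Gamma-2=\frac{\eta^2}{x}\,\Pi(x),
\]
where
\begin{align*}
\Pi(x)&=c(2x+1)(1+q-qx)-2x+2pqx^2\\
&=1+q^3-q(1-q-q^2)x-2q^3x^2 .
\end{align*}
This polynomial is concave, and $\Pi(0)>0$. Writing $q=w^3$ and using
$2w^5\leq w^4+w^6$, we find
\[
\Pi(q^{-2/3})=1-w+w^4-2w^5+w^7+w^9\geq(1-w)(1-w^6)+w^9>0 .
\]
Thus $\Pi>0$ on $[0,q^{-2/3}]$.
\end{proof}

A barycentric coordinate greater than $1/2$ requires a different
estimate.

\begin{lemma}\label{lem:heavy}
Let $k\geq3$, $k/2\leq L\leq k$, and $x>0$. Put $P=(N-1)TL/k$ and
$Q=(k-T)(k-L)/k$. Then
\[
\frac{8m^2TL^2}{(P+xQ)^2}\leq\frac T{x^2}-q+(1+q)L .
\]
\end{lemma}

\begin{proof}
Let $C=(1+q)L-q=(kL-1)/m$ and $\lambda=L/k$. H\"older's inequality
gives
\[
(P+xQ)^2\Bigl(C+\frac T{x^2}\Bigr)
\geq\bigl((P^2C)^{1/3}+(Q^2T)^{1/3}\bigr)^3
=m^2TL^2\bigl(\alpha(\lambda)+\beta(\lambda)\bigr)^3,
\]
where, since $mT=1+k(k-2)\lambda$ and $k-T=1+p(k-L)$,
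\[
\alpha^3=\frac{(k+1)^2\bigl(1+k(k-2)\lambda\bigr)(k^2\lambda-1)}{k^2m^2},
\qquad
\beta^{3/2}=\frac{\bigl(1+pk(1-\lambda)\bigr)(1-\lambda)}{km\lambda}.
\]
We must show that $\alpha+\beta\geq2$ on $[1/2,1]$.

The function $\alpha$ is increasing. It is also concave, being the cube
root of a product of two positive affine functions. Since $k\geq3$,
\[
(3m^2+1)(3k^2-4)-8k^2m^2=m^2(k^2-12)+3k^2-4\geq6k-7>0,
\]
so that
\[
\alpha(3/4)^3=\frac{(k+1)^2(3m^2+1)(3k^2-4)}{16k^2m^2}
\geq\frac{(k+1)^2}2\geq8 .
\]
This settles the range $\lambda\geq3/4$.

Put $\alpha_0=\alpha(1/2)$, $\beta_0=\beta(1/2)$, and
$s=2(1-\lambda)\in[0,1]$. We have $(1-\lambda)/\lambda\geq s^2$ and
$1+pks/2\geq s(1+pk/2)$. Hence
\[
\beta\geq\beta_0s^2\geq\beta_0(2s-1)=\beta_0(3-4\lambda).
\]
The function $\alpha+\beta_0(3-4\lambda)$ is concave and is at least
$2$ at $\lambda=3/4$. It thus remains to check that
$\alpha_0+\beta_0\geq2$.

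Let $y=((k+1)/4)^{2/3}\geq1$. Since $5(k-2)\leq km$,
\[
\alpha_0^3=\frac{(k+1)^2}4\left(1-\frac{(k-2)^2}{k^2m^2}\right)
\geq3.84\,y^3 .
\]
Since $(k+1)^2\geq8m$ and $k(k+1)\geq6m$,
\[
\beta_0^{3/2}=\frac{k^2-2}{2km^2}\geq\frac{7k}{18m^2}
\geq\frac7{24}\Bigl(\frac4{k+1}\Bigr)^3 .
\]
Consequently,
\[
\alpha_0+\beta_0\geq1.565\,y+0.439\,y^{-3}
\geq1.565\,y+0.439\,(4-3y)\geq2.004 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Here $k\geq3$. Take $L_j=k\lambda_j$ and $T_j=q+pL_j$. Then
$0<T_j\leq k$ and $\sum T_j=qk^2+pk=2k$, so
Lemma~\ref{lem:reflection} applies. We write $E_j,B_j,G_j$ for the
values of $E,B,G$ at $(L_j,x_j)$.

Call an index $j$ \emph{heavy} if $E_j<0$. By \eqref{eq:E}, at most one
index is heavy. Put $X_j=\min\{x_j,1\}$ if $j$ is heavy, and $X_j=x_j$
otherwise. Under dilations, $\sum X_j$ varies continuously over
$(0,\infty)$, so we may assume that $\sum X_j=N$. In particular,
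$a\geq N$. Define
\[
F_j=R_j+q(2X_j-3)+(1+q)L_j-\frac{8m^2T_jL_j^2}{D_j^2}.
\]
The two middle terms have total sum $-qN+(1+q)k=0$. Therefore
\eqref{eq:reflection} becomes
\begin{equation}\label{eq:deficit}
8m^2\Bigl(\sum_jr_j\Bigr)^2\leq\cR\Bigl(\cR-\sum_jF_j\Bigr).
\end{equation}

We show that every $F_j$ is nonnegative. If $j$ is not heavy, then
$a\geq N$ gives $qD_j\geq B_j>0$, and Lemma~\ref{lem:light} yields
\begin{equation}\label{eq:Flight}
F_j\geq G_j-\frac{8T_jL_j^2}{B_j^2}\geq0 .
\end{equation}

Suppose that $j$ is heavy and $x_j\leq1$. Then $a=N$ and $qD_j=B_j$.
Since $E_j<0$, the number $B_j$ is at least the value of $B$ at
$(L_j,1)$, which is at least $1+T_jL_j$ by \eqref{eq:B}. Thus
$8T_jL_j^2/B_j^2\leq2L_j$, whereas $G_j\geq2L_j$ by \eqref{eq:G}.
Hence $F_j\geq0$.

Finally, suppose that $j$ is heavy and $x_j>1$. Then $X_j=1$ and
$a-x_j=N-1$. The second expression in \eqref{eq:D} and
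Lemma~\ref{lem:heavy} give $F_j\geq0$.

By \eqref{eq:deficit}, $K_n\geq2\sqrt2\,(k-1)$, while
$K_n\leq M_n$ by Lemma~\ref{lem:upper}. If $k$ is an integer, then
$M_n\leq M_n(k)=2\sqrt2\,(k-1)$, and equality holds throughout.
\end{proof}

\section{The exact constant in high dimensions}\label{exact}

We shall deduce from \eqref{eq:deficit} that a configuration with
$\cR<M_n\sum r_j$ resembles one of the collapsed simplices of
Lemma~\ref{lem:upper}. We then apply the reflection inequality again,
with weights adapted to that simplex.

Let $h>1$ be real, let $m,\ell,\rho$ be as in \eqref{eq:parameters},
and suppose that $\ell\geq1$. Extending the previous notation, put
\[
q=\frac1\ell=\frac1{m\rho^3},\qquad p=1-q,\qquad T=q+pL,\qquad
b=\frac2{\rho^2}-p,
\]
and
\begin{gather*}
D=(\ell+\rho)TL+x(h-T-L),\qquad
\Lambda=\frac{M_n(h)^2\,TL^2}{D^2},\\
\Psi_h(L,x)=\frac T{x^2}+q(2x-3)+bL-\Lambda .
\end{gather*}
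For $h=\sqrt N$, we have $\rho=1$ and $\Psi_h=G-8TL^2/B^2$.

\begin{lemma}\label{lem:local}
There exists $\delta>0$ such that the following statements hold
whenever $m>1/\delta$ and $|\rho-1|<\delta$.
\begin{enumerate}
\item[(i)] If $|L-1|<\delta$ and $|x-1|<\delta$, then
$\Psi_h(L,x)\geq q(2\rho-3)+b-1$.
\item[(ii)] If $0<L\leq1/50$ and $x>0$, then $\Psi_h(L,x)\geq L/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $(L,x)=(1,\rho)$, we have
\[
D=\rho m(1+\rho^2),\quad \partial_xD=m-1,\quad
\partial_LD=\ell(1+p),\quad \Lambda=1+\rho^{-2}.
\]
It follows that $\partial_x\Lambda=2q-2\rho^{-3}$ and
$\partial_L\Lambda=(p+2)\rho^{-2}-p$ at this point. Thus $(1,\rho)$ is
a critical point of $\Psi_h$, with value $q(2\rho-3)+b-1$.

Next, write
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{(1+\rho^2)^3\,TL^2}
{\bigl[(\rho^3+\rho/m)TL+x\bigl(1+(1-T-L)/m\bigr)\bigr]^2}.
\end{equation}
This shows that $\Psi_h$ extends to a smooth function of
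$(1/m,\rho,L,x)$ near $(0,1,1,1)$. For $1/m=0$ and $\rho=1$, it equals
\[
\Psi_\infty(L,x)=L\Bigl(1+\frac1{x^2}\Bigr)-\frac{8L^3}{(L^2+x)^2},
\]
whose Hessian at $(1,1)$ is the positive definite matrix
$\left(\begin{smallmatrix}4&-2\\-2&3\end{smallmatrix}\right)$. For
small $\delta$, the function $\Psi_h$ is therefore convex on the square
in (i). That square contains $(1,\rho)$, which proves (i).

Decreasing $\delta$, we may assume that $m\geq1$, $p\geq1/2$,
$b\geq1/2$, and $(1+\rho^2)^3\leq9$. If $L\leq1/50$, then $T\leq1$,
and the bracket in \eqref{eq:Lambda} is at least $0.98\,x$. Hence
$\Lambda\leq10L^2/x^2\leq pL/x^2$. Since
$\Psi_h=q\varphi(x)+pL/x^2+bL-\Lambda$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
Suppose that, for infinitely many $n$, there is a configuration with
$\cR<M_n\sum r_j$. All limits below are taken along these dimensions.
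We begin with the notation and normalization of the proof of part (b).
In particular, $k=\sqrt N$, $p\geq1/2$, and
$T_j\geq\max\{q,L_j/2\}$. By \eqref{eq:gap} and \eqref{eq:deficit},
\begin{equation}\label{eq:small}
\sum_jF_j\leq\frac{C_0}N\,\cR .
\end{equation}

We first claim that, for large $n$ and every $j$,
\begin{equation}\label{eq:Rbound}
R_j\leq2F_j+100\,T_j .
\end{equation}
If $j$ is heavy, then $T_j\geq1$ and $D_j\geq(N-1)T_jL_j/k$. Thus
$8m^2T_jL_j^2/D_j^2\leq8$, and
\begin{equation}\label{eq:Fheavy}
F_j\geq R_j+k/2-10,
\end{equation}
which implies \eqref{eq:Rbound}. If $j$ is not heavy and $x_j\geq1/10$,
then $R_j\leq100\,T_j$. If $j$ is not heavy and $x_j<1/10$, then
\eqref{eq:B} gives $B_j^2\geq4x_jT_jL_j$, and \eqref{eq:Flight} yields
\[
F_j\geq\frac{T_j}{x_j^2}-3q-\frac{2L_j}{x_j}
\geq R_j(1-3x_j^2-4x_j)\geq\frac{R_j}2 .
\]
This proves the claim. Summing it gives $\cR\leq2\sum F_j+200k$, so
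\eqref{eq:small} implies that $\sum F_j\to0$. By \eqref{eq:Fheavy},
there is no heavy index when $n$ is large. Consequently, $a=N$ and
$F_j=\Psi_k(L_j,x_j)$.

Let $J=\{j:L_j>1/100\}$. Lemma~\ref{lem:local}(ii) gives
\begin{equation}\label{eq:outside}
\sum_{j\notin J}L_j\leq2\sum_jF_j\longrightarrow0 .
\end{equation}
We next show that
\begin{equation}\label{eq:inside}
(L_j,x_j)\longrightarrow(1,1)\quad\text{uniformly for }j\in J .
\end{equation}
Choose any index $j\in J$ in each dimension. By \eqref{eq:Rbound},
$x_j^{-2}\leq100+400F_j$, so $x_j$ is bounded away from zero. By
\eqref{eq:G},
\[
F_j\geq L_j-\frac{8T_jL_j^2}{B_j^2}.
\]
Using $B_j\geq T_jL_j$, we get $F_j\geq L_j-16/L_j$, so $L_j$ is
bounded. Then $E_j\to1$, and the same inequality with $B_j\geq x_jE_j$
shows that $x_j$ is bounded. Every limit point $(L,x)$ thus lies in
$(0,\infty)^2$ and satisfies $\Psi_\infty(L,x)=0$, that is,
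\[
(L^2+x)^2\Bigl(1+\frac1{x^2}\Bigr)=8L^2 .
\]
As $(L^2+x)^2\geq4L^2x$ and $x+1/x\geq2$, this forces $L=x=1$, and
\eqref{eq:inside} follows.

Let $h=|J|$. Since $\sum L_j=k$, relations \eqref{eq:outside} and
\eqref{eq:inside} give $h/k\to1$. From now on, $m,\ell,\rho,q,p,b$
denote the parameters associated with this integer $h$. Thus
$m\to\infty$ and $\rho\to1$. Put
\[
L_j'=h\lambda_j,\qquad T_j'=q+pL_j' .
\]
Then $0<T_j'\leq h$ and $\sum T_j'=qh(\ell+1)+ph=2h$. Moreover,
$T_j'/T_j\to1$ uniformly in $j$.

Dilate the simplex so that the numbers $x_j'=(T_j'/R_j)^{1/2}$ have sum
$h(\ell+\rho)=N(1+o(1))$. We have $x_j'=\theta x_j(T_j'/T_j)^{1/2}$ for
a common factor $\theta$, and summation shows that $\theta\to1$. Hence
$(L_j',x_j')\to(1,1)$ uniformly on $J$, while $L_j'\leq1/50$ outside
$J$ for large $n$. Lemma~\ref{lem:local} therefore gives
\[
\sum_j\Psi_h(L_j',x_j')\geq h\bigl(q(2\rho-3)+b-1\bigr).
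\]
On the other hand, $\sum x_j'=h(\ell+\rho)$, $\sum L_j'=h$, and
$N=h(\ell+1)$ give
\[
\sum_j\Psi_h(L_j',x_j')
=\cR+h\bigl(q(2\rho-3)+b-1\bigr)-\sum_j\Lambda(L_j',x_j').
\]
Thus $\sum_j\Lambda(L_j',x_j')\leq\cR$. Lemma~\ref{lem:reflection},
with $h$ in place of $k$, now yields
\[
\cR\geq M_n(h)\sum_jr_j\geq M_n\sum_jr_j,
\]
a contradiction. Hence $K_n\geq M_n$ for all large $n$, and
Lemma~\ref{lem:upper} completes the proof.
\end{proof}

\begin{remark}
Since $M_2=2$ and $M_3=2\sqrt2$, the formula $K_n=M_n$ holds for $n=2$,
whenever $n+1\geq4$ is a perfect square, and for all large $n$. We
expect it to hold for every $n\geq2$, but we have not proved it in the
finitely many remaining dimensions. The hypothesis $n\geq8$ in part (b)
is needed only for Lemma~\ref{lem:heavy}. For $4\leq n\leq7$, the same
proof gives $\cR\geq2\sqrt2(\sqrt{n+1}-1)\sum r_j$ at every point whose
barycentric coordinates are at most $1/2$.
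\end{remark}

\section*{Use of artificial intelligence tools}
The proofs and the text were produced by an AI assistant (Claude,
Anthropic). No proof relies on a computer calculation.

\end{document}
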